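\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathscr A}
\newcommand{\sq}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\esssup}{ess\,sup}

\begin{document}

\title{Optimal factorization in $SL^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We characterize the operators on $SL^\infty$ through which the identity factors, and we determine
  the best factorization constant of every operator.
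  This replaces Lechner's large diagonal condition by a necessary and sufficient one.
  As applications, we find all collections of intervals on which a large diagonal forces
  factorization, and we show that every complemented subspace defined by a Walsh spectrum is
  isomorphic to a Hilbert space or to $SL^\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
We write $\D_n$ for the set of dyadic intervals in $[0,1)$ of length $2^{-n}$, and we put
$\D^n=\D_0\cup\dots\cup\D_n$ and $\D=\bigcup_n\D_n$.
The Haar function $h_I$ is the indicator of the left half of $I\in\D$ minus the indicator of its
right half.
For a real Haar series $f=\sum_I a_Ih_I$ we put $h_I^*(f)=a_I$ and
\begin{equation*}
  \sq(f)=\Big(\sum_{I\in\D}a_I^2\one_I\Big)^{1/2},
  \qquad
  \sq_J(f)=\Big(\sum_{I\supset J}a_I^2\Big)^{1/2},\quad J\in\D.
\end{equation*}
The symbol $\subset$ allows equality, and Haar series are always understood coefficientwise.
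The series for which
\begin{equation*}
  \|f\|=\|\sq(f)\|_{L^\infty}=\sup_{x\in[0,1)}\sq(f)(x)=\sup_{J\in\D}\sq_J(f)
\end{equation*}
is finite form the non-separable Banach space $SL^\infty$.
It is contained in $L^2$, and $\|f\|_2^2=\int\sq(f)^2$.
The span of $(h_I:I\in\D^n)$ is denoted by $SL_n^\infty$.
Operators are bounded and linear, and they act on $SL^\infty$ unless stated otherwise.
A \emph{contraction} is an operator of norm at most $1$.

For $\A\subset\D$ and $G\subset[0,1)$ we have the contractive projections
\begin{equation*}
  P_\A f=\sum_{I\in\A}a_Ih_I
  \qquad\text{and}\qquad
  Q_Gf=\sum_{I\subset G}a_Ih_I.
\end{equation*}
We will often use the two immediate estimates
\begin{equation}\label{eq:basic}
  \|P_\A f\|\leq\sup_{K\in\A}\sq_K(f)
  \qquad\text{and}\qquad
  \sq(P_\A f)^2\leq\|f\|^2\,\one_{\bigcup\A}.
\end{equation}

The object of this paper is the number
\begin{equation*}
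  \fac(T)=\sup\Big\{\frac1{\|R\|\|S\|}: STR=\Id\Big\},
\end{equation*}
where $\sup\emptyset=0$.
The identity factors through $T$ precisely when $\fac(T)>0$, and then $1/\fac(T)$ is the infimum of
the possible constants $\|R\|\|S\|$.
Lechner bounded $\fac(T)$ from below by the diagonal of $T$.

\begin{thm}[{Lechner \cite[Theorem 2.1]{L1}}]\label{thm:lechner}
  Every operator $T$ on $SL^\infty$ satisfies
  \begin{equation*}
    \fac(T)\geq\inf_{I\in\D}|h_I^*(Th_I)|.
  \end{equation*}
\end{thm}

The right hand side can vanish even for a surjective isometry, such as translation by $1/2$
modulo~$1$.
To compute $\fac(T)$ we need a different kind of quantity.

By a \emph{measure} we mean a positive linear functional $\nu$ on $L^\infty$.
We write $\nu(E)=\nu(\one_E)$ and note that $\|\nu\|=\nu(1)$.
Given $\delta>0$, we say that a family of measures $(\nu_J:J\in\D)$ \emph{$\delta$-dominates} $T$ if
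\begin{enumerate}[\quad(D1)]
\item $\nu_I\leq\nu_J$ whenever $J\subset I$;
\item $\sq_J(Tf)\leq\delta\|f\|+\nu_J\big(\sq(f)^2\big)^{1/2}$ for all $f\in SL^\infty$ and $J\in\D$.
\end{enumerate}
The \emph{cost} of dominating $T$ is
\begin{equation*}
  c_\delta(T)=\inf\Big\{\sup_{J\in\D}\|\nu_J\|:\text{$(\nu_J)$ $\delta$-dominates $T$}\Big\}
  \in[0,\infty].
\end{equation*}
Condition (D2) alone can always be met with $\|\nu_J\|\leq4\|T\|^2$, see Lemma~\ref{lem:pietsch}.
Only the monotonicity (D1) can make the cost large.

\section{Main Results}\label{sec:results}

\noindent
Our main result determines $\fac(T)$ for every operator $T$.

\begin{thm}\label{thm:main}
  Let $T:SL^\infty\to SL^\infty$ be an operator.
  For $\delta>0$ consider the following condition:
  \begin{equation}\label{eq:condition}
    \text{there are pairwise disjoint $G_1,G_2,\ldots\subset[0,1)$ with }
    \lim_{m\to\infty}c_\delta(TQ_{G_m})=\infty.
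  \end{equation}
  \begin{enumerate}[(i)]
  \item If \eqref{eq:condition} holds and $\eta>0$, then there is a commutative diagram
    \begin{equation}\label{eq:diagram}
      \vcenter{\xymatrix{SL^\infty \ar[r]^{\Id} \ar[d]_R & SL^\infty\\
        SL^\infty \ar[r]_T & SL^\infty \ar[u]_S}}
    \end{equation}
    in which $\|R\|\|S\|\leq(1+\eta)/\delta$.
  \item If there is a commutative diagram \eqref{eq:diagram} with $\|R\|\|S\|<1/\delta$, then
    \eqref{eq:condition} holds.
  \end{enumerate}
  Consequently, $\fac(T)=\sup\{\delta>0:\eqref{eq:condition}\text{ holds}\}$.
\end{thm}

The criterion is simpler for operators that are determined by their Haar matrix.
By unconditionality, $\sum_K|h_K^*(f)\,h_I^*(Th_K)|\leq\|T\|\|f\|$.
Hence $TP_{\D^N}f$ converges coefficientwise as $N\to\infty$, and the limit $T_0f$ defines an
operator with $\|T_0\|\leq\|T\|$ which has the same Haar matrix as $T$.
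We call $T$ \emph{normal} if $T=T_0$, and we put
\begin{equation*}
  \dom(T)=\inf\{\delta>0:c_\delta(T)<\infty\}.
\end{equation*}

\begin{thm}\label{thm:matrix}
  Every operator $T:SL^\infty\to SL^\infty$ satisfies
  \begin{equation*}
    \fac(T)\geq\fac(T_0)=\dom(T_0).
  \end{equation*}
  In particular, $\dom(T_0)$ is the largest lower bound for $\fac(T)$ that depends only on the Haar
  matrix of $T$.
\end{thm}

We give two applications.
The first one shows how much of the diagonal is needed in Theorem~\ref{thm:lechner}.
A \emph{tree of height $n$} is a family $(I_t:t\in\D^n)$ of dyadic intervals such that
$I_s\subset I_t$ if and only if $s\subset t$.

\begin{cor}\label{cor:trees}
  For $\A\subset\D$ the following are equivalent:
  \begin{enumerate}[(a)]
  \item $\A$ contains trees of every finite height.
  \item Every operator $T$ satisfies $\fac(T)\geq\inf_{I\in\A}|h_I^*(Th_I)|$.
  \item $P_\A(SL^\infty)$ is isomorphic to $SL^\infty$.
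  \end{enumerate}
  If they fail, then $P_\A(SL^\infty)$ is isomorphic to an $\ell^\infty$-sum of Hilbert spaces.
\end{cor}

This is an $SL^\infty$ counterpart of the Gamlen--Gaudet theorem~\cite{GG}.
In contrast to $L^p$, the lengths of the intervals play no role.

The second application covers operators whose diagonal may tend to zero
(see Remark~\ref{rem:noise}).
By a \emph{Walsh function} we mean a non-empty finite product of distinct Rademacher functions
$r_n=\sum_{I\in\D_n}h_I$.
An operator $T$ is a \emph{Walsh multiplier} if there are scalars $m(w)$ with
$\langle Tf,w\rangle=m(w)\langle f,w\rangle$ for all $f$ and all Walsh functions $w$.
For a set $\Gamma$ of Walsh functions, let $SL^\infty_\Gamma$ be the space of all $f\in SL^\infty$
with $\langle f,w\rangle=0$ for $w\notin\Gamma$.

\begin{cor}\label{cor:walsh}
  If $T$ is a Walsh multiplier on $SL^\infty$, then
  \begin{equation}\label{eq:walsh}
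    \fac(T)=\lim_{\varepsilon\to0}\,\sup\{\|Tf\|:\|f\|\leq1,\ \|f\|_2\leq\varepsilon\}.
  \end{equation}
  If $SL^\infty_\Gamma$ is complemented in $SL^\infty$, then it is isomorphic either to a Hilbert
  space or to $SL^\infty$.
\end{cor}

Finally, the sets $G_m$ cannot be omitted from Theorem~\ref{thm:main}, and factorization through a
given operator cannot be tested on finite dimensional spaces.

\begin{thm}\label{thm:example}
  There is a contraction $T:SL^\infty\to SL^\infty$ with separable range such that for every $n$ the
  identity on $SL_n^\infty$ factors through $T$ by means of contractions.
  It satisfies $\dom(T)=1$ and $\fac(T)=0$.
\end{thm}

Theorem~\ref{thm:lechner} was used in~\cite{L1} to prove that $SL^\infty$ is primary.
Lechner then obtained finite dimensional versions and the isomorphism of $SL^\infty$ with
$(\sum_nSL_n^\infty)_\infty$~\cite{L2}, followed by polynomial dimension bounds~\cite{L3}.
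Kania and Lechner~\cite{KL} showed that the operators with $\fac(T)=0$ form the unique maximal ideal
in the algebra of operators on $SL^\infty$.
For related spaces see~\cite{KL,LS} and the catalogue in~\cite{AK}.
In these works on $SL^\infty$, the factorization comes from a large diagonal.
We know of no earlier intrinsic description of the maximal ideal, or formula for $\fac(T)$.
Theorem~\ref{thm:main} gives both.

The closest characterizations concern other spaces: $L^1$ (Enflo and Starbird~\cite{ES}), certain
sums of finite dimensional spaces (Laustsen, Loy and Read~\cite{LLR}, Leung~\cite{Le}), and the
stopping time space $S^1$.
There, Apatsidis~\cite{Ap} proved that an operator preserves a copy of $S^1$ if and only if an
associated set of measures is non-separable.

The main new steps are Theorems~\ref{thm:extract} and~\ref{thm:obstruct}.
Together they say that a large cost is equivalent to a large diagonal on a tall tree of block
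vectors, with an arbitrarily small loss in $\delta$.
Theorem~\ref{thm:lechner} is not reproved; it is the last step in our proof of
Theorem~\ref{thm:main}~(i).

\section{Dominating measures and block bases in $SL^\infty$}\label{sec:local}

\noindent
After some preparation, we relate the cost $c_\delta(T)$ to finite trees of vectors on which $T$ has
a large diagonal.
Dyadic intervals that serve as indices are denoted by $s$ and $t$.

\subsection{Measures and trees}\label{subsec:prelim}\hfill\\
\noindent
We use the Hahn--Banach theorem in the following form.
Let $\varepsilon\geq0$, and let $\mathscr C\subset L^\infty$ be a convex set with
$\esssup g\geq\varepsilon$ for all $g\in\mathscr C$.
Then there is a measure $\rho$ such that
\begin{equation}\label{eq:HB}
  \|\rho\|=1\qquad\text{and}\qquad\rho(g)\geq\varepsilon,\quad g\in\mathscr C.
\end{equation}
Indeed, a functional separating $\mathscr C$ from the open convex set $\{g:\esssup g<\varepsilon\}$
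is bounded above on the latter set.
So it is positive, and we normalize it.

The next lemma is a standard case of the Maurey--Krivine factorization.

\begin{lem}\label{lem:pietsch}
  For every operator $U:SL^\infty\to\ell^2$ there is a measure $\sigma$ with
  $\|\sigma\|\leq4\|U\|^2$ and
  \begin{equation*}
    \|Uf\|^2\leq\sigma(\sq(f)^2),\qquad f\in SL^\infty.
  \end{equation*}
\end{lem}

We call such a $\sigma$ a \emph{control measure} for $U$.

\begin{proof}
  Krivine's theorem \cite[Theorem~1.f.14]{LT} states that an operator $U$ between Banach lattices
  satisfies $\|(\sum|Uf_i|^2)^{1/2}\|\leq K_G\|U\|\|(\sum|f_i|^2)^{1/2}\|$ for all finite families
  $(f_i)$, where $K_G<2$ is Grothendieck's constant.
  If we order $SL^\infty$ and $\ell^2$ coefficientwise, this gives
  \begin{equation*}
    \sum_i\|Uf_i\|^2\leq4\|U\|^2\Big\|\sum_i\sq(f_i)^2\Big\|_{L^\infty}.
  \end{equation*}
  Apply \eqref{eq:HB} with $\varepsilon=0$ to the convex set of all finite sums
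  $\sum_i(4\|U\|^2\sq(f_i)^2-\|Uf_i\|^2)$, and put $\sigma=4\|U\|^2\rho$.
\end{proof}

If $A$ is a contraction and the intervals $I_1,\dots,I_q\in\D$ are pairwise disjoint, then averaging
over signs yields the pointwise estimate
\begin{equation}\label{eq:signs}
  \sum_j\sq(Ah_{I_j})^2=\mathbb E\,\sq\Big(A\sum_j\pm h_{I_j}\Big)^2\leq1.
\end{equation}

\begin{lem}\label{lem:rules}
  Let $T,T'$ be operators and $\delta,\delta',\lambda>0$.
  \begin{enumerate}[(i)]
  \item $c_\delta(T)$ is non-increasing in $\delta$, and
    $c_{\lambda\delta}(\lambda T)=\lambda^2c_\delta(T)$.
  \item $c_{\delta+\delta'}(T+T')\leq2c_\delta(T)+2c_{\delta'}(T')$.
  \item If $Mf=\sum_Im_Ih_I^*(f)h_I$ with $|m_I|\leq\lambda$, then
    $c_{\lambda\delta}(TM)\leq\lambda^2c_\delta(T)$.
  \item $c_\delta(T_0)\leq c_\delta(T)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Assertion (i) is clear, (ii) follows from $\sqrt a+\sqrt b\leq\sqrt{2a+2b}$, and (iii) follows
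  from $\sq(Mf)\leq\lambda\sq(f)$.
  For (iv), apply (D2) to $P_{\D^N}f$, use $\sq(P_{\D^N}f)\leq\sq(f)$, and let $N\to\infty$.
\end{proof}

The following decomposition is the classical Horton--Strahler ordering.
A \emph{chain} is a collection that is linearly ordered by inclusion.

\begin{lem}\label{lem:chains}
  Suppose that $\A\subset\D$ contains no tree of height $n$.
  Then $\A$ can be partitioned into $\A_0,\dots,\A_{n-1}$ so that $\{K\in\A_k:K\subset I\}$ is a
  chain for every $I\in\A_k$.
  If all members of $\A$ lie in an interval $L$, then $\sum_{I\in\A}|I|\leq2n|L|$.
\end{lem}

\begin{proof}
  Put $I\in\A$ into $\A_k$ if $k$ is the greatest height of a tree in $\A$ whose largest interval is
  $I$.
  If $I\in\A_k$ contained two disjoint members of $\A_k$, it would be the largest interval of a tree
  of height $k+1$.
  This proves the first claim.
  The maximal members $I$ of $\A_k$ are disjoint, and the lengths in a chain inside $I$ add up to at
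  most $2|I|$.
  This proves the second.
\end{proof}

\subsection{From a large cost to a large diagonal}\label{subsec:extract}\hfill\\
\noindent
Here we construct the block basis.
The rank used in Step~1 is modelled on Szlenk's derivation~\cite{Sz} and on Littlestone's mistake
trees~\cite{Li}.

\begin{thm}\label{thm:extract}
  Let $n\in\mathbb N_0$ and $0<\eta<\delta$, and let $T$ be a contraction with
  \begin{equation*}
    c_\delta(T)>(n+1)4^{n+5}\eta^{-4}.
  \end{equation*}
  Then there are contractions $A,B$ such that for all $s,t\in\D^n$:
  \begin{enumerate}[(i)]
  \item $h_t^*(BTAh_t)\geq\delta-\eta$;
  \item $\sq(Ah_s)\,\sq(Ah_t)=0$ if $s\cap t=\emptyset$;
  \item $h_t^*B$ is a finite linear combination of the functionals $h_I^*$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Since $c_\delta(T)>0$, we have $\eta<\delta<1$.
  Put
  \begin{equation*}
    \varepsilon=4^{-n-5}\eta^4,\qquad\beta=\eta^2/8,\qquad\tau=\eta/2,
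  \end{equation*}
  and let $\mathscr F_J=\{f:\|f\|\leq1,\ \sq_J(Tf)>\delta\}$ for $J\in\D$.

  \medskip\noindent\textbf{Step 1: a rank on $\D$.}
  We define collections $\mathscr E_k\subset\D$ recursively, beginning with $\mathscr E_0=\D$.
  An interval $I$ belongs to $\mathscr E_{k+1}$ if there is a random pair $(J,f)$, taking finitely
  many values, such that
  \begin{equation}\label{eq:witness}
    J\in\mathscr E_k,\qquad J\subset I,\qquad f\in\mathscr F_J,
    \qquad\text{and}\qquad\|\mathbb E\,\sq(f)^2\|_{L^\infty}\leq\varepsilon.
  \end{equation}
  We claim that $[0,1)\in\mathscr E_{n+1}$.

  Suppose not.
  Then $\mathscr E_{n+1}$ is empty.
  For $0\leq k\leq n$, let $\mathscr M_k$ be the set of maximal members of
  $\D\setminus\mathscr E_{k+1}$.
  If $I\in\mathscr M_k$, then every convex combination of the functions
  \begin{equation*}
    \sq(f)^2,\qquad f\in\mathscr F_J,\quad J\in\mathscr E_k,\quad J\subset I,
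  \end{equation*}
  has essential supremum greater than $\varepsilon$.
  By \eqref{eq:HB}, some measure $\rho_{k,I}$ of norm $1$ is at least $\varepsilon$ on each of these
  functions.
  Define
  \begin{equation*}
    \nu_J=\frac1\varepsilon\sum_{k=0}^n\ \sum_{I\in\mathscr M_k,\ I\supset J}\rho_{k,I},
    \qquad J\in\D.
  \end{equation*}
  This family satisfies (D1), and $\|\nu_J\|\leq(n+1)/\varepsilon$.
  To check (D2), let $\|f\|=1$; we may assume that $f\in\mathscr F_J$.
  There is a $k\leq n$ with $J\in\mathscr E_k\setminus\mathscr E_{k+1}$, and $J$ lies in some
  $I\in\mathscr M_k$.
  Hence $\nu_J(\sq(f)^2)\geq1\geq\sq_J(Tf)^2$.
  Thus $c_\delta(T)\leq(n+1)/\varepsilon$, contrary to our hypothesis.

  \medskip\noindent\textbf{Step 2: a random tree.}
  For each $k$ and $I\in\mathscr E_{k+1}$ fix a distribution as in \eqref{eq:witness}.
  For each $J\in\D$ fix a control measure $\sigma_J$ for $f\mapsto(h_I^*(Tf))_{I\supset J}$, so that
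  \begin{equation}\label{eq:control}
    \|\sigma_J\|\leq4\qquad\text{and}\qquad\sq_J(Tf)^2\leq\sigma_J(\sq(f)^2).
  \end{equation}
  Let $\tilde t$ denote the dyadic parent of $t$.
  We draw pairs $(J_t,f_t)$, $t\in\D^n$, one generation after another.
  For $t=[0,1)$ we use the distribution that witnesses $[0,1)\in\mathscr E_{n+1}$.
  Given the generations before the $l$th, we draw the pairs with $t\in\D_l$ independently, using the
  distributions that witness $J_{\tilde t}\in\mathscr E_{n+1-l}$.
  Then $J_t\in\mathscr E_{n-l}$, $J_t\subset J_{\tilde t}$ and $f_t\in\mathscr F_{J_t}$.

  Fix $s\neq[0,1)$ and condition on all pairs $(J_t,f_t)$ with $t\not\subset s$.
  The conditional distribution of $(J_s,f_s)$ is the one attached to $J_{\tilde s}$, so the
  conditional expectation of $\sq(f_s)^2$ is at most $\varepsilon$.
  Hence $\mathbb E\,\sigma_{J_t}(\sq(f_s)^2)\leq4\varepsilon$ whenever $t\not\subset s$.
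  There are fewer than $4^{n+1}$ such pairs $(s,t)$, and $4^{n+2}\varepsilon=\beta^2$.
  We can therefore fix an outcome with
  \begin{equation}\label{eq:outcome}
    \sum_{s,t\in\D^n,\ t\not\subset s}\sigma_{J_t}(\sq(f_s)^2)\leq\beta^2.
  \end{equation}

  \medskip\noindent\textbf{Step 3: the operator $A$.}
  For $K\in\D$ and $t\in\D^n$ define
  \begin{align*}
    \Sigma(K)&=\{s\in\D^n:\sq_K(f_s)>\tau\},\\
    \mathscr B_t&=\{K\in\D:t\in\Sigma(K),\text{ and }t\subset s\text{ for all }s\in\Sigma(K)\},
  \end{align*}
  and put $b_t=P_{\mathscr B_t}f_t$.
  If $K\in\mathscr B_s$, $L\in\mathscr B_t$ and $L\subset K$, then $s\in\Sigma(K)\subset\Sigma(L)$,
  and so $t\subset s$.
  It follows that the collections $\mathscr B_t$ are pairwise disjoint, and that for each point $x$
  the indices $t$ with $\sq(b_t)(x)\neq0$ form a chain.
  Since $\sq(b_t)\leq1$, we obtain
  \begin{equation*}
    \sq\Big(\sum_{t\in\D^n}a_tb_t\Big)^2=\sum_{t\in\D^n}a_t^2\,\sq(b_t)^2
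    \leq\Big\|\sum_{t\in\D^n}a_th_t\Big\|^2.
  \end{equation*}
  Thus $Af=\sum_{t\in\D^n}h_t^*(f)b_t$ is a contraction satisfying (ii).

  Write $f_t-b_t=u_t+v_t$, where $u_t$ is the part of $f_t$ on $\{K:t\notin\Sigma(K)\}$.
  If $K$ occurs in $v_t$, then $\Sigma(K)$ contains an $s$ with $t\not\subset s$, and
  $\sq(f_s)>\tau$ on $K$.
  By \eqref{eq:basic},
  \begin{equation*}
    \|u_t\|\leq\tau\qquad\text{and}\qquad
    \sq(v_t)^2\leq\tau^{-2}\sum_{s:\,t\not\subset s}\sq(f_s)^2.
  \end{equation*}
  Together with \eqref{eq:control} and \eqref{eq:outcome}, this gives
  \begin{equation}\label{eq:loss}
    \sq_{J_t}(T(f_t-b_t))\leq\tau+\beta/\tau.
  \end{equation}

  \medskip\noindent\textbf{Step 4: the operator $B$.}
  Let $\mathscr S_t=\{I:J_t\subset I\subsetneq J_{\tilde t}\}$ for $t\neq[0,1)$, and let
  $\mathscr S_t=\{I:J_t\subset I\}$ for $t=[0,1)$.
  The chains $\mathscr S_s$, $s\supset t$, partition $\{I:I\supset J_t\}$, hence
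  \begin{equation}\label{eq:segments}
    \sum_{s\supset t}\|P_{\mathscr S_s}g\|^2=\sq_{J_t}(g)^2,\qquad g\in SL^\infty,\ t\in\D^n.
  \end{equation}
  We have $\sq_{J_t}(Tf_t)>\delta$.
  For $t\neq[0,1)$ we also have $\sq_{J_{\tilde t}}(Tf_t)\leq\beta$, by \eqref{eq:control} and
  \eqref{eq:outcome}, because $\tilde t\not\subset t$.
  Therefore $\|P_{\mathscr S_t}Tf_t\|\geq\delta-\beta$ for all $t$, and \eqref{eq:loss} yields
  \begin{equation*}
    \|P_{\mathscr S_t}Tb_t\|\geq\delta-\beta-\tau-\beta/\tau\geq\delta-\eta.
  \end{equation*}
  Choose linear functionals $y_t$ such that $|y_t(g)|\leq\|P_{\mathscr S_t}g\|$ for all $g$ and
  $y_t(Tb_t)=\|P_{\mathscr S_t}Tb_t\|$.
  By \eqref{eq:segments}, $Bg=\sum_{t\in\D^n}y_t(g)h_t$ is a contraction.
  It satisfies (i) and (iii).
\end{proof}

\subsection{From a large diagonal to a large cost}\label{subsec:obstruct}\hfill\\
\noindent
We now prove the converse.
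The idea is that a large diagonal forces the norms of any dominating measures to jump many times
along a single chain.

\begin{thm}\label{thm:obstruct}
  For all $C,\eta>0$ there is an integer $n=n(C,\eta)$ with the following property.
  If $\delta>0$, if $T,A,B$ are contractions, and if
  \begin{equation*}
    \{I\in\D:|h_I^*(BTAh_I)|\geq\delta+\eta\}
  \end{equation*}
  contains a tree of height $n$, then $c_\delta(T)\geq C$.
\end{thm}

\begin{proof}
  Put $\beta=\eta/3$ and $D=2C/\beta^2$.
  Choose positive integers $r$ and $p$ with
  \begin{equation}\label{eq:rp}
    r\beta^2>4(D+1)\qquad\text{and}\qquad4r^2D2^{-p}\leq\beta^2,
  \end{equation}
  and let $n=rp$.
  Let $(I_t:t\in\D^n)$ be a tree as in the statement, and suppose that $(\nu_K)$ $\delta$-dominates
  $T$ with $\|\nu_K\|\leq C$ for all $K$.
  We will reach a contradiction.

  Write $z_t=TAh_{I_t}$, $g_t=\sq(Ah_{I_t})^2$ and $y_t=h_{I_t}^*B$.
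  The map $f\mapsto(y_s(f))_{s\supset t}$ is a contraction into a Hilbert space.
  Its control measure $\sigma_t$ satisfies
  \begin{equation}\label{eq:control2}
    \|\sigma_t\|\leq4\qquad\text{and}\qquad y_s(f)^2\leq\sigma_t(\sq(f)^2),\quad s\supset t.
  \end{equation}

  \medskip\noindent\textbf{Step 1: two stopping levels.}
  Define
  \begin{equation*}
    \mathscr U_t=\{K:\nu_K(g_t)>\beta^2\},\qquad
    \mathscr V_t=\{K:\nu_K(g_t)>\beta^2/2\},\qquad V_t=\bigcup\mathscr V_t.
  \end{equation*}
  By (D2), $\sq_K(z_t)\leq\delta+\beta$ for $K\notin\mathscr U_t$.
  So $\|z_t-P_{\mathscr U_t}z_t\|\leq\delta+\beta$ by \eqref{eq:basic}, and hence
  \begin{equation}\label{eq:U}
    |y_t(P_{\mathscr U_t}z_t)|\geq2\beta.
  \end{equation}
  Suppose that a point lies in $V_t$ for $q$ pairwise disjoint indices $t$.
  By (D1), a sufficiently short interval $K$ containing that point belongs to all $q$ collections
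  $\mathscr V_t$.
  The corresponding functions $g_t$ have sum at most $1$ by \eqref{eq:signs}, so
  $q\beta^2/2\leq\|\nu_K\|\leq C$.
  Thus
  \begin{equation}\label{eq:V}
    \sum_{t\in\D_l}\one_{V_t}\leq D,\qquad0\leq l\leq n.
  \end{equation}

  \medskip\noindent\textbf{Step 2: choosing a chain.}
  We select $t_1\supset\dots\supset t_r$ with $t_l\in\D_{(l-1)p}$, beginning with $t_1=[0,1)$.
  There are $2^p$ candidates for $t_l$.
  By \eqref{eq:V}, one of them satisfies $\sum_{j<l}\sigma_{t_j}(V_{t_l})\leq4rD2^{-p}$, and we take
  it.
  By \eqref{eq:rp},
  \begin{equation}\label{eq:future}
    \sum_{l>j}\sigma_{t_j}(V_{t_l})\leq\beta^2,\qquad1\leq j\leq r.
  \end{equation}
  Put $\mathscr W_j=\mathscr U_{t_j}\setminus\bigcup_{l>j}\mathscr V_{t_l}$ and
  $W_j=\bigcup\mathscr W_j$.
  By \eqref{eq:basic}, \eqref{eq:control2} and \eqref{eq:future}, we have
  $|y_{t_j}(P_{\mathscr U_{t_j}\setminus\mathscr W_j}z_{t_j})|\leq\beta$.
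  Combining this with \eqref{eq:U}, and then using \eqref{eq:control2} with $t=t_r$, we get
  \begin{equation}\label{eq:W}
    \beta^2\leq y_{t_j}(P_{\mathscr W_j}z_{t_j})^2\leq\sigma_{t_r}(W_j),\qquad1\leq j\leq r.
  \end{equation}

  \medskip\noindent\textbf{Step 3: counting the jumps.}
  Let $j<l$, and suppose that $K\in\mathscr W_j$ and $L\in\mathscr W_l$ intersect.
  Then $\nu_K(g_{t_l})\leq\beta^2/2$ and $\nu_L(g_{t_l})>\beta^2$.
  By (D1) this excludes $K\subset L$, so $L\subset K$ and $\nu_L-\nu_K$ is positive.
  Since $g_{t_l}\leq1$,
  \begin{equation*}
    \|\nu_L\|-\|\nu_K\|\geq(\nu_L-\nu_K)(g_{t_l})>\beta^2/2.
  \end{equation*}
  All these norms lie in $[0,C]$, so no point belongs to more than $D+1$ of the sets $W_j$.
  Summing \eqref{eq:W} gives $r\beta^2\leq4(D+1)$, which contradicts \eqref{eq:rp}.
\end{proof}

\section{Factorization of the identity through arbitrary operators on $SL^\infty$}
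\label{sec:global}

\noindent
To pass between finite trees and the whole space, we use Rosenthal's lemma
(\cite{Ro}; see also \cite[Lemma~I.4.1]{DU}):
\emph{if $(\mu_n)$ is a bounded sequence of non-negative finitely additive set functions on the
subsets of $\mathbb N$, and $\varepsilon>0$, then every infinite subset of $\mathbb N$ contains an
infinite set $\Lambda$ with $\mu_n(\Lambda\setminus\{n\})<\varepsilon$ for all $n\in\Lambda$.}
Throughout this section, $L_m=[2^{-m},2^{-m+1})$ for $m\geq1$.

\subsection{The factorization criterion -- Proof of Theorem~\ref{thm:main}}\hfill\\
\noindent
By Lemma~\ref{lem:rules}~(i), we may rescale $T$ and $\delta$ so that $T$ is a contraction.

\subsubsection*{Proof of (i)}
Fix $0<\theta<\delta/2$.
After passing to a subsequence of $(G_n)$, Theorem~\ref{thm:extract} applies to $TQ_{G_n}$ with
height $n$ and error $\theta$.
Absorbing $Q_{G_n}$ into $A$, we obtain contractions $A_n,B_n$ with $A_n=Q_{G_n}A_n$ and
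\begin{equation}\label{eq:pieces}
  h_t^*(B_nTA_nh_t)\geq\delta-\theta,\qquad t\in\D^n.
\end{equation}
Since the sets $G_m$ are disjoint, every bounded sequence $(f_m)$ satisfies
\begin{equation}\label{eq:sum}
  \Big\|\sum_mA_mf_m\Big\|\leq\sup_m\|f_m\|.
\end{equation}
Consequently, for $t\in\D$ and $n\in\mathbb N$,
\begin{equation*}
  (\alpha_m)\mapsto h_t^*\Big(B_nT\sum_m\alpha_mA_mh_t\Big)
\end{equation*}
is a functional of norm at most $1$ on $\ell^\infty$.
Let $\mu_{n,t}$ be the variation of the finitely additive set function that represents it.
Enumerate $\D$, and apply Rosenthal's lemma for one $t$ after another.
This gives infinite sets $\Lambda_t\subset\{n:t\in\D^n\}$, decreasing along the enumeration, such
that
\begin{equation}\label{eq:rosenthal}
  \mu_{n,t}(\Lambda_t\setminus\{n\})<\theta,\qquad n\in\Lambda_t.
\end{equation}
Let $\mathcal U$ be an ultrafilter containing every $\Lambda_t$, and define
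\begin{equation*}
  Af=\sum_mA_mP_{\{t\,:\,m\in\Lambda_t\}}f,
  \qquad
  Bg=\sum_{t\in\D}\Big(\lim_{n\to\mathcal U}h_t^*(B_ng)\Big)h_t.
\end{equation*}
The operator $A$ is a contraction by \eqref{eq:sum}.
So is $B$, because $\sq_J(Bg)=\lim_{\mathcal U}\sq_J(B_ng)$.
We have $Ah_t=\sum_{m\in\Lambda_t}A_mh_t$, so \eqref{eq:pieces} and \eqref{eq:rosenthal} give
$h_t^*(B_nTAh_t)\geq\delta-2\theta$ for all $n\in\Lambda_t$.
Taking the limit along $\mathcal U$ yields
\begin{equation*}
  h_t^*(BTAh_t)\geq\delta-2\theta,\qquad t\in\D.
\end{equation*}
By Theorem~\ref{thm:lechner}, $\fac(T)\geq\fac(BTA)\geq\delta-2\theta$.
Letting $\theta\to0$ proves (i).

\subsubsection*{Proof of (ii)}
After normalizing $R$ and $S$, both are contractions and $STR=(\delta+3\beta)\Id$ for some
$\beta>0$.
Put
\begin{equation*}
  \mathscr K_m=\{K\in\D:\sq_K(Rh_I)>\beta\text{ for some dyadic }I\subset L_m\},
  \qquad E_m=\bigcup\mathscr K_m.
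\end{equation*}
Since the $L_m$ are disjoint, \eqref{eq:signs} implies $\sum_m\one_{E_m}\leq\beta^{-2}$.
Let $\sigma_I$ be a control measure for the functional $y_I=h_I^*ST$.
Let $\mathscr L_m=\{I\subset L_m:|I|>2^{-m}|L_m|\}$, so that $\sum_{I\in\mathscr L_m}|I|=m|L_m|$.
The set functions
\begin{equation*}
  \mu_m(N)=\frac1{m|L_m|}\sum_{I\in\mathscr L_m}|I|\,\sigma_I\Big(\sum_{k\in N}\one_{E_k}\Big),
  \qquad N\subset\mathbb N,
\end{equation*}
are finitely additive and bounded by $4\beta^{-2}$.
Rosenthal's lemma gives an infinite set $\Lambda$ with $\mu_m(\Lambda\setminus\{m\})<\beta^2/2$ for
$m\in\Lambda$.
For such $m$, define
\begin{align*}
  \mathscr G_m&=\Big\{I\in\mathscr L_m:
    \sigma_I\Big(\sum_{k\in\Lambda\setminus\{m\}}\one_{E_k}\Big)\leq\beta^2\Big\},\\
  G_m&=\bigcup\big\{K\in\mathscr K_m:
    K\notin\mathscr K_k\text{ for all }k\in\Lambda\setminus\{m\}\big\}.
\end{align*}
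Chebyshev's inequality shows that $\sum_{I\in\mathscr G_m}|I|\geq m|L_m|/2$.
By Lemma~\ref{lem:chains}, $\mathscr G_m$ contains a tree of height $n$ whenever $n<m/4$.

The sets $G_m$ are pairwise disjoint.
Indeed, each $\mathscr K_k$ contains all dyadic subintervals of its members.
So if a member of $\mathscr K_m$ meets a member of $\mathscr K_k$, then the smaller of the two belongs
to both collections, and for $k\neq m$ in $\Lambda$ it is used in neither $G_m$ nor $G_k$.

Let $I\in\mathscr G_m$.
An interval $K\not\subset G_m$ either lies outside $\mathscr K_m$, or belongs to $\mathscr K_k$ for
some $k\in\Lambda\setminus\{m\}$.
By \eqref{eq:basic}, we can split $Rh_I-Q_{G_m}Rh_I=u+v$ accordingly, with
\begin{equation*}
  \|u\|\leq\beta\qquad\text{and}\qquad\sq(v)^2\leq\sum_{k\in\Lambda\setminus\{m\}}\one_{E_k}.
\end{equation*}
Then $|y_I(u)|\leq\beta$ and $|y_I(v)|\leq\beta$, and therefore
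\begin{equation*}
  h_I^*(STQ_{G_m}Rh_I)\geq\delta+\beta,\qquad I\in\mathscr G_m.
\end{equation*}
By Theorem~\ref{thm:obstruct}, $c_\delta(TQ_{G_m})\to\infty$ as $m\to\infty$ in $\Lambda$.
\hfill\qedsymbol

\begin{rem}
  If $c_{\delta+\delta'}((T+T')Q_{G_m})\to\infty$, then by Lemma~\ref{lem:rules}~(ii) one of
  $c_\delta(TQ_{G_m})$ and $c_{\delta'}(T'Q_{G_m})$ tends to infinity along a subsequence.
  Thus $\fac$ is a seminorm.
  The special case $\fac(T)+\fac(\Id-T)\geq1$ contains the factorization through $T$ or $\Id-T$ with
  constant $2+\eta$ in \cite[Theorem~2.2]{L1}.
\end{rem}

\subsection{Normal operators -- Proof of Theorem~\ref{thm:matrix}}\hfill\\
\noindent
Since $(TQ_G)_0=T_0Q_G$, Lemma~\ref{lem:rules} shows that $c_\delta(T_0Q_G)$ is bounded both by
$c_\delta(TQ_G)$ and by $c_\delta(T_0)$.
Hence Theorem~\ref{thm:main} gives $\fac(T_0)\leq\fac(T)$ and $\fac(T_0)\leq\dom(T_0)$.
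It remains to verify \eqref{eq:condition} when $T$ is a normal contraction and $0<\delta<\dom(T)$.

We claim that in this situation, for every $C>0$ there is a set $H$ with
\begin{equation}\label{eq:claim}
  c_\delta(TQ_H)\geq C\qquad\text{and}\qquad\dom(TQ_{H^c})>\delta,
\end{equation}
where $H^c=[0,1)\setminus H$.
Choose $\eta>0$ and $k\in\mathbb N$ such that $\delta+3\eta<\dom(T)$ and
$(1-2^{-k})\dom(T)>\delta$.
Let $n=n(C,\eta)$ be as in Theorem~\ref{thm:obstruct}.
Since $c_{\delta+3\eta}(T)=\infty$, Theorem~\ref{thm:extract} provides $A,B$ with
$h_t^*(BTAh_t)\geq\delta+2\eta$ for $t\in\D^{n+k}$.
By Theorem~\ref{thm:extract}~(iii) and the normality of $T$, there is an $N$ such that
$A'=P_{\D^N}A$ satisfies
\begin{equation*}
  h_t^*(BTA'h_t)\geq\delta+\eta,\qquad t\in\D^{n+k}.
\end{equation*}
For $s\in\D_k$, let $H_s$ be the union of the sets $\{\sq(A'h_t)\neq0\}$ over all $t\in\D^{n+k}$ with
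$t\subset s$.
These $t$ form a tree of height $n$, and $Q_{H_s}A'h_t=A'h_t$ for each of them.
Thus $c_\delta(TQ_{H_s})\geq C$ for every $s\in\D_k$, by Theorem~\ref{thm:obstruct}.

The sets $H_s$ are unions of intervals in $\D_N$, and they are disjoint by
Theorem~\ref{thm:extract}~(ii).
So each $K\notin\D^N$ is contained in at least $2^k-1$ of the sets $H_s^c$.
It follows that
\begin{equation*}
  \Id=P_{\D^N}+\sum_{s\in\D_k}Q_{H_s^c}M
\end{equation*}
for a Haar multiplier $M$ whose entries are bounded by $1/(2^k-1)$.
We have $\dom(TP_{\D^N})=0$, because $\|P_{\D^N}f\|^2\leq2^N\int\sq(f)^2$.
Lemma~\ref{lem:rules}~(ii) and~(iii) now give
\begin{equation*}
  \dom(T)\leq\frac1{2^k-1}\sum_{s\in\D_k}\dom(TQ_{H_s^c}).
\end{equation*}
Hence $\dom(TQ_{H_s^c})\geq(1-2^{-k})\dom(T)>\delta$ for some $s$, which proves \eqref{eq:claim}.

Now let $F_0=[0,1)$.
Given $F_{m-1}$ with $\dom(TQ_{F_{m-1}})>\delta$, apply \eqref{eq:claim} to the normal contraction
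$TQ_{F_{m-1}}$ with $C=m$, and put $G_m=F_{m-1}\cap H$ and $F_m=F_{m-1}\setminus H$.
Since $Q_FQ_H=Q_{F\cap H}$, the recursion continues.
It produces disjoint sets with $c_\delta(TQ_{G_m})\geq m$.
\hfill\qedsymbol

\subsection{Subsystems of the Haar system -- Proof of Corollary~\ref{cor:trees}}
\label{subsec:trees}\hfill\\
\noindent
We first note that the range of a projection $P$ with $\fac(P)>0$ is isomorphic to $SL^\infty$.
Indeed, that range contains a complemented copy of $SL^\infty$, and $\sum_mQ_{L_m}$ projects
$SL^\infty$ onto a copy of $\ell^\infty(SL^\infty)$.
By Pe{\l}czy\'nski's decomposition method~\cite{Pe}, both $SL^\infty$ and the range of $P$ are
isomorphic to $\ell^\infty(SL^\infty)$.
In particular, (b) implies (c).

Assume (a), and let $T$ be a contraction.
Theorem~\ref{thm:obstruct} with $A=B=\Id$ shows that $c_\delta(T_0)=\infty$ whenever
$0<\delta<\inf_{I\in\A}|h_I^*(Th_I)|$.
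So (b) follows from Theorem~\ref{thm:matrix}.

Finally, suppose that $\A$ contains no tree of height $n$.
By Lemma~\ref{lem:chains}, $\A$ is partitioned into the chains
$\mathscr C_{k,I}=\{K\in\A_k:K\subset I\}$, where $k<n$ and $I$ is maximal in $\A_k$.
The range of $P_{\mathscr C_{k,I}}$ is a Hilbert space, so this projection has a control measure
$\sigma_{k,I}$.
For every $J\in\D$,
\begin{equation}\label{eq:hilbert-sum}
  \sq_J(P_\A f)^2\leq\sum_{(k,I):\,I\supset J}\|P_{\mathscr C_{k,I}}f\|^2
  \leq\sum_{(k,I):\,I\supset J}\sigma_{k,I}(\sq(f)^2),
\end{equation}
and these sums have at most $n$ terms.
The first inequality shows that $P_\A(SL^\infty)$ is $\sqrt n$-isomorphic to the $\ell^\infty$-sum of
these Hilbert spaces.
The measures $\nu_J=\sum_{(k,I):\,I\supset J}\sigma_{k,I}$ satisfy (D1), so \eqref{eq:hilbert-sum}
also gives $c_\delta(P_\A)\leq4n$ for all $\delta>0$.
By Theorem~\ref{thm:matrix}, $\fac(P_\A)=0$, which rules out (c).
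\hfill\qedsymbol

\subsection{Walsh multipliers -- Proof of Corollary~\ref{cor:walsh}}\hfill\\
\noindent
The point of this proof is that dominating families can be averaged.
Let $\oplus$ denote addition of binary digits modulo $2$.
Let $\mathbb G$ be the group of dyadic rationals in $[0,1)$ under $\oplus$, and let $\mathbb M$ be an
invariant mean on this abelian group.
For $a\in\mathbb G$ put $\tau_af(x)=f(x\oplus a)$.
Then $\tau_ah_I=\pm h_{I\oplus a}$, and $\tau_aw=w(a)w$ for Walsh functions $w$.
Haar and Walsh functions are finite linear combinations of each other, so a Walsh multiplier $T$ is
normal.
It commutes with every $\tau_a$.

The right hand side of \eqref{eq:walsh} is the infimum of those $\delta>0$ for which there is a $C$
with
\begin{equation}\label{eq:L2}
  \|Tf\|\leq\delta\|f\|+C\|f\|_2,\qquad f\in SL^\infty.
\end{equation}
Indeed, \eqref{eq:L2} bounds the limit by $\delta$.
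Conversely, if the supremum in \eqref{eq:walsh} is at most $\delta$ for some $\varepsilon$, then
\eqref{eq:L2} holds with $C=\|T\|/\varepsilon$.
Moreover, \eqref{eq:L2} implies $c_\delta(T)\leq C^2$, as we may take $\nu_J(g)=C^2\int g$.
By Theorem~\ref{thm:matrix}, it remains to show that $c_\delta(T)<\infty$ implies \eqref{eq:L2} with
$\delta+\varepsilon$ in place of $\delta$, for every $\varepsilon>0$.

Let $(\nu_J)$ be a bounded family that $\delta$-dominates $T$, and put
\begin{equation*}
  \bar\nu_J(g)=\mathbb M_a\,\nu_{J\oplus a}(\tau_ag),\qquad g\in L^\infty.
\end{equation*}
Since $\sq_J(Tf)=\sq_{J\oplus a}(T\tau_af)$, condition (D2) gives
$(\sq_J(Tf)-\delta\|f\|)_+^2\leq\nu_{J\oplus a}(\tau_a\sq(f)^2)$ for every $a$.
Hence the bounded family $(\bar\nu_J)$ also $\delta$-dominates $T$, and
\begin{equation}\label{eq:covariant}
  \bar\nu_{J\oplus a}(\tau_ag)=\bar\nu_J(g),\qquad a\in\mathbb G.
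\end{equation}
Let $J_n=[0,2^{-n})$.
Two dyadic intervals of equal length inside one member of $\D_n$ differ by a translation that fixes
$J_n$, so they have the same $\bar\nu_{J_n}$-measure.
Thus there is a function $d_n\geq0$, constant on the members of $\D_n$, such that
$\bar\nu_{J_n}(g)=\int gd_n$ for all dyadic step functions $g$.
By (D1), the sequence $(d_n)$ is non-decreasing, so $d=\sup_nd_n$ is integrable.
Choose $\lambda>0$ with $\int(d-\lambda)_+\leq\varepsilon^2$.
Every $J\in\D_n$ is a translate of $J_n$, so by \eqref{eq:covariant} all finite Haar sums $f$ satisfy
\begin{equation*}
  \bar\nu_J(\sq(f)^2)\leq\lambda\|f\|_2^2+\varepsilon^2\|f\|^2,\qquad J\in\D.
\end{equation*}
Therefore $\|Tf\|\leq(\delta+\varepsilon)\|f\|+\lambda^{1/2}\|f\|_2$ for these $f$, and by normality
for all $f$.
This proves \eqref{eq:walsh}.

Now let $P$ be a projection onto $SL^\infty_\Gamma$.
Following Rudin~\cite{Ru}, we average it: the formula
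$h_I^*(\Pi f)=\mathbb M_a\,h_I^*(\tau_aP\tau_af)$ defines an operator with $\|\Pi\|\leq\|P\|$.
For Walsh functions $w,w'$ we have
$\langle\Pi w,w'\rangle=\langle Pw,w'\rangle\,\mathbb M_a(w(a)w'(a))$.
This is $1$ if $w=w'\in\Gamma$, and $0$ otherwise.
Hence $\Pi_0$ is a Walsh multiplier and a projection onto $SL^\infty_\Gamma$.
If $\fac(\Pi_0)>0$, then its range is isomorphic to $SL^\infty$, as noted in
Section~\ref{subsec:trees}.
Otherwise $\Pi_0$ satisfies \eqref{eq:L2} with $\delta=1/2$, and so
$\|f\|_2\leq\|f\|\leq2C\|f\|_2$ on $SL^\infty_\Gamma$.
\hfill\qedsymbol

\begin{rem}\label{rem:noise}
  Let $0<\rho<1$, and let $T$ multiply each product of $k$ distinct Rademacher functions by $\rho^k$.
  This is convolution with the distribution $\mu$ under which the $r_j$ are independent with
  mean~$\rho$, so it is a contraction.
  Its diagonal entries on $\D_n$ equal $\rho(\frac{1+\rho}2)^n$, so no infinite part of the diagonal
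  is bounded away from zero.
  Let $E_n=\{r_0+\dots+r_{n-1}>\rho n/2\}$ and $f_n=r_n\one_{E_n}$.
  By the law of large numbers, $\|f_n\|_2\to0$, while the coefficient of $Tf_n$ at $[0,2^{-n})$ is
  $\rho\mu(E_n)\to\rho$.
  Hence $\fac(T)\geq\rho$.
\end{rem}

\subsection{Factorization is not local -- Proof of Theorem~\ref{thm:example}}\hfill\\
\noindent
The choice of the ultrafilter below imitates the use of minimal ideals in the Stone--\v Cech
compactification of a semigroup, see~\cite{HS}.

For $I,J\in\D$, let $I*J$ be the image of $J$ under the increasing affine map of $[0,1)$ onto $I$.
This product is associative, and its unit is $[0,1)$.
For $k\geq1$, we call the intervals $L_k*t$, $t\in\D_k$, the \emph{letters of type $k$}.
Let $\mathscr N_k$ be the set of finite products of letters of type greater than $k$, including the
empty product.
Distinct letters are disjoint.
So if two products of letters intersect, then one is an initial segment of the other.
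Considering the first letter of type $k$, we see that the intervals $I*L_k$, $I\in\mathscr N_k$, are
pairwise disjoint.

Let $\Omega$ be the non-empty compact set of ultrafilters on $\D$ that contain every $\mathscr N_k$.
For $f\in SL^\infty$, the function $\Phi_f(p)=\lim_{I\to p}\sq_I(f)^2$ is continuous on the space of
all ultrafilters on $\D$.
Write $p\preceq q$ if $\Phi_f(p)\leq\Phi_f(q)$ for all $f$.
By compactness, every totally preordered subset of $\Omega$ has an upper bound in $\Omega$.
Zorn's lemma gives a $p\in\Omega$ such that
\begin{equation}\label{eq:maximal}
  q\in\Omega,\ p\preceq q\quad\Longrightarrow\quad\Phi_f(q)=\Phi_f(p)\text{ for all }f.
\end{equation}
We define
\begin{equation*}
  Tf=\sum_{k\geq1}\sum_{t\in\D^k}\Big(\lim_{I\to p}h_{I*L_k*t}^*(f)\Big)h_{L_k*t}.
\end{equation*}
Let $Z=L_k*s$ be a letter, and let $p*Z$ be the image of $p$ under $I\mapsto I*Z$.
The intervals $I*L_k*t$ with $t\supset s$ contain $I*Z$ and are strictly contained in $I$.
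Hence
\begin{equation}\label{eq:gain}
  \Phi_f(p)+\sq_Z(Tf)^2\leq\Phi_f(p*Z)\leq\|f\|^2.
\end{equation}
Since $\|Q_{L_k}Tf\|$ is the maximum of $\sq_Z(Tf)$ over the letters $Z$ of type $k$, it follows that
$T$ is a contraction.

We claim that $\|Q_{L_k}Tf\|\to0$ for every $f$.
Otherwise there are $f$, $\varepsilon>0$ and letters $Z_j$, whose types tend to infinity, with
$\sq_{Z_j}(Tf)\geq\varepsilon$.
Let $q$ be a cluster point of $(p*Z_j)$.
Each $\mathscr N_k$ belongs to $p*Z_j$ for large $j$, so $q\in\Omega$.
By \eqref{eq:gain}, $p\preceq q$ and $\Phi_f(q)\geq\Phi_f(p)+\varepsilon^2$, which contradicts
\eqref{eq:maximal}.
Thus the range of $T$ lies in the norm closure of the finite Haar sums.
It is therefore separable, and $\fac(T)=0$.

Finally, for $k\geq1$ define
\begin{equation*}
  R_kf=\sum_{I\in\mathscr N_k}\sum_{t\in\D^k}h_t^*(f)\,h_{I*L_k*t},
  \qquad
  S_kg=\sum_{t\in\D^k}h_{L_k*t}^*(g)\,h_t.
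\end{equation*}
Both are contractions; for $R_k$ we use that the intervals $I*L_k$, $I\in\mathscr N_k$, are disjoint.
Since $\mathscr N_k\in p$, we have $S_kTR_k=P_{\D^k}$.
This factors the identity on $SL_k^\infty$ through $T$, and Theorem~\ref{thm:obstruct} gives
$\dom(T)=1$.
\hfill\qedsymbol

\end{document}
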